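\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{tzc}{Trivial Zero Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
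\newcommand{\one}{\mathbf{1}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\unr}{\operatorname{unr}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\Drig}{\mathrm{D}_{\mathrm{rig}}}
\newcommand{\Dcris}{\mathrm{D}_{\mathrm{cris}}}
\newcommand{\Dst}{\mathrm{D}_{\mathrm{st}}}
\newcommand{\DdR}{\mathrm{D}_{\mathrm{dR}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Improved $p$-adic $L$-functions and trivial zeros]{Improved $p$-adic $L$-functions at $0$ and $\infty$\\ and trivial zeros of Hilbert cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barrera, Dimitrov and Jorza on trivial zeros of arbitrary order at the central point, for non-critically refined Hilbert cusp forms of any cohomological weight.

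At each place above $p$, the $p$-adic $L$-function of the family can be improved in two ways, one for each point of the projective line fixed by the diagonal torus. The first shows that the leading form of its Taylor series is affine in each weight variable. The two together show that this form is constant on the vertices of a cube. The argument uses neither functional equations nor root numbers, and it determines the entire leading form.
\end{abstract}

\maketitle

\section*{Introduction}

A $p$-adic $L$-function interpolates critical values of a complex $L$-function, each multiplied by certain Euler factors at $p$. When one of these factors vanishes the complex value is lost. Mazur, Tate and Teitelbaum \cite{MTT} discovered that it reappears in a derivative, multiplied by an $\sL$-invariant. For a critical Galois representation $V$ with a regular submodule $D$, the general expectation is the following (see \cite{Ben,BDJ}).

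\begin{tzc}
Suppose that $e$ of the linear interpolation factors vanish at $s=0$, and let $\mathcal{E}^+$ be the product of the others. If $\sL_{\mathrm{GB}}$ denotes the Greenberg--Benois invariant, then
\[L_p(V,D,s)=\sL_{\mathrm{GB}}(V,D)\cdot\mathcal{E}^+\cdot\frac{L(V,0)}{\Omega_V}\cdot s^e+O(s^{e+1}).\]
\end{tzc}

Let $\pi$ be a cohomological cuspidal automorphic representation of $\GL_2$ over a totally real field $F$, with trivial central character. Assume that $\pi_v$ is Iwahori spherical for every $v$ in the set $S_p$ of places above $p$. A regular refinement $\tpi$ is a choice, for each $v\in S_p$, of a simple eigenvalue $\alpha_v$ of $U_v$ on the Iwahori invariants. Write $\St_p\subset S_p$ for the places where $\pi_v$ is special, and $E\subset\St_p$ for those where it is the untwisted Steinberg representation. Our purpose is to give a simpler proof of the main result of Barrera, Dimitrov and Jorza \cite{BDJ}.

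\begin{maintheorem}[Theorem \ref{t:main}]
Suppose that $\tpi$ is non-critical and let $e=|E|$. Then $L_p(\tpi,s)$ vanishes to order at least $e$ at $s=1$, and
\begin{equation}\label{eq:main}
\frac{L_p^{(e)}(\tpi,1)}{e!}=\sL(\tpi)\cdot\frac{L(\pi,\tfrac12)}{\Omega_{\tpi}}\cdot 2^{|\St_p\setminus E|}\prod_{v\in S_p\setminus\St_p}(1-\alpha_v^{-1})^2,
\end{equation}
where $\sL(\tpi)=\prod_{v\in E}\sL_v$ is the Fontaine--Mazur invariant. Whenever the Greenberg--Benois invariant is defined, the Trivial Zero Conjecture holds for $\Ind_F^{\Q}V_\pi(1)$ and the regular submodule given by $\tpi$.
\end{maintheorem}

For $F=\Q$ this is due to Greenberg and Stevens \cite{GS,Ste}, whose method was applied by Mok \cite{Mok} to simple zeros in parallel weight $2$. Spie{\ss} \cite{Sp1} treated zeros of any order in parallel weight $2$, using cup products in $p$-arithmetic cohomology and ideas of Darmon and Orton \cite{Dar,Ort}. That approach produces automorphic $\sL$-invariants, whose comparison with the arithmetic ones is the subject of \cite{Sp2,GR,GP}. As far as we know, \cite{BDJ} contains the only proof in the generality above. It derives a functional equation for the $p$-adic $L$-function of a family from an interpolation formula and growth estimates, and it controls the sign by Rohrlich's non-vanishing theorem. It then uses root numbers at classical points of partial families to obtain relations among Taylor coefficients, which are solved by induction. None of these steps is needed here.

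We work with one weight variable $x_v$ for each $v\in S_p$. Let $a_v(x)$ be the $U_v$-eigenvalue of the family through $\tpi$, and let $\LL(x,s)$ be its $p$-adic $L$-function, so that $\LL(0,s)=L_p(\tpi,1+s)$. We prove three properties.
\begin{enumerate}
\item (Eigenvalues) For $v\in E$, the function $1-a_v$ is divisible by $x_v$, and the quotient equals $\sL_v$ at the origin.
\item (Improvement) For $T\subset S_p$ and \emph{any} signs $(\eta_v)_{v\in T}$, the restriction of $\LL$ to the subspace $x_v=-\eta_vs$ ($v\in T$) is $\prod_{v\in T}(1-a_v^{-1})$ times an analytic function.
\item (Central value) If $T=S_p$ and $\eta_v=1$ outside $E$, the value of that function at the origin is $\prod_v\eta_v$ times a fixed multiple of $L(\pi,\tfrac12)/\Omega_{\tpi}$.
\end{enumerate}
By (i), and (ii) with positive signs, $\LL$ has no term of degree less than $e$, and its part of degree $e$ is affine in each $x_v$. Such a form is determined by its restrictions to the $2^e$ lines in (iii), and these restrictions coincide. So the form is a multiple of $s^e$, and \eqref{eq:main} follows. This also proves the vanishing of the Taylor coefficients of degree $e$ left undetermined in \cite[\S7.2]{BDJ}.

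Property (i) and the case of positive signs are in substance in \cite{BDJ}, following \cite{GS}; we prove them again below. The new point is to allow a negative sign at each place separately, which rests on one identity between $2\times2$ matrices. The use of both fixed points of the torus is close in spirit to the work of Bertolini, Darmon and Iovita \cite{BDI} over $\Q$. We take from the literature the foundations of overconvergent cohomology and some results on Galois representations, stated in \S\ref{ss:family} and \S\ref{s:galois}. None of them concerns $p$-adic $L$-functions.

\setcounter{section}{-1}
\section{Notations and conventions}

Let $\Sigma$ be the set of the $d=[F:\Q]$ real places of $F$. We fix an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_p$, which partitions $\Sigma$ into sets $\Sigma_v$, and a sufficiently large finite extension $L$ of $\Q_p$. For $v\in S_p$ let $\varpi_v$ be a uniformizer of $\cO_v$, let $e_v$ be the ramification index, and let $q_v=p^{f_v}$ be the order of the residue field. Put $\cO_p=\prod_v\cO_v$ and $F_p=\prod_vF_v$, and let $I=\prod_vI_v\subset\GL_2(\cO_p)$ be the upper triangular Iwahori subgroup. We take $\log_pp=0$ and write
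\[\ell_v=\log_p\circ\,\mathrm{N}_{F_v/\Q_p},\qquad \bt(y)=\mat{y}{0}{0}{1},\qquad w_v=\mat{0}{1}{1}{0}\in\GL_2(F_v).\]
The unramified character of $F_v^\times$ sending $\varpi_v$ to $a$ is $\unr(a)$. Uniformizers correspond to geometric Frobenius elements, so that $\cyc(z)=\mathrm{N}_{F_v/\Q_p}(z)|z|_v$ on $F_v^\times$. We give $\cyc$ the Sen weight $+1$.

The weights of $\pi$ are $k_\sigma=2j_\sigma+2$ and its prime-to-$p$ conductor is $\gn$. For $z\in F_p$ we put $z^j=\prod_\sigma\sigma(z)^{j_\sigma}$; for $z\in F_v$ the product runs over $\Sigma_v$. The function $L(\pi,s)$ includes the archimedean factors. One has $\alpha_v=1$ on $E$ and $\alpha_v=-1$ on $\St_p\setminus E$. At the remaining $v\in S_p$ the second eigenvalue of $U_v$ is $q_v/\alpha_v$, and $\alpha_v\ne1,q_v$.

Theorem 7.1 of \cite{BDJ} is phrased for the twists $\pi\otimes|\cdot|^m$. This is only a change of normalization. Multiplication by $\cyc^m\circ\det$ identifies the coefficient sheaves, and replaces $L_p(\tpi,s)$, $\alpha_v$ and $\Omega_{\tpi}$ by $L_p(\tpi,s+m)$, $q_v^{-m}\alpha_v$ and $(i^d\operatorname{disc}F)^{-m}\Omega_{\tpi}$.

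\part{Improved $p$-adic $L$-functions in families}

\section{Overconvergent cohomology}

We recall the period and the notion of non-criticality, normalized as in \cite{BDJ}, and then construct the family through $\tpi$.

\subsection{Periods}\label{ss:periods}
Choose an auxiliary prime $\gu\nmid p\gn\operatorname{disc}F$, at which $\pi$ has distinct Hecke parameters, such that the arithmetic groups of level $K=K_1(\gn)\cap K_0(\gu\prod_{v\in S_p}v)$ are torsion free modulo their centre. Let
\[Y_K=\GL_2(F)\backslash\GL_2(\A_F)/K F_\infty^\times\mathrm{SO}_2(F_\infty).\]
Let $\cP$ be the space of polynomials of degree at most $2j_\sigma$ in each variable $z_\sigma$. A matrix $\gamma=\mat{a}{b}{c}{d}$ acts on it by $(P|\gamma)(z)=((cz+d)^2/\det\gamma)^jP(\gamma z)$. The dual $\cP^\vee$ defines a local system on $Y_K$.

Let $\phi\in\pi$ be the holomorphic vector which is new outside $p$, fixed by $I$, and satisfies $U_v\phi=\alpha_v\phi$. We scale it so that its finite Whittaker functions equal $1$ at $\bt(y)$ when $y$ generates the inverse different, and its archimedean ones equal $y^{k_\sigma/2}e^{-2\pi y}$ at $\bt(y)$ for $y>0$. With $\tau$ in the product of upper half planes, the formula
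\begin{equation}\label{eq:form}
P\longmapsto\phi\left(\mat{\operatorname{Im}\tau}{\operatorname{Re}\tau}{0}{1}g_f\right)(i\operatorname{Im}\tau)^{-k/2}P(\tau)\bigwedge_\sigma d\tau_\sigma
\end{equation}
defines a rapidly decreasing $\cP^\vee$-valued form on $Y_K$. The class of the sum of its $2^d$ translates by $\bt(\{\pm1\}^\Sigma)$ can be written $\Omega_{\tpi}\bb$, with $\bb$ rational over a number field. This defines the period $\Omega_{\tpi}$. We regard $\bb$ as an element of $\rH^d_c(Y_K,\cP^\vee)$ with coefficients in $L$.

\subsection{Distributions}
Let $B$ be an affinoid $L$-algebra with power-bounded elements $(x_v)_{v\in S_p}$. They define a character of $F_p^\times$,
\[\kappa(z)=z^j\exp\Big(\sum_vx_v\ell_v(z_v)\Big).\]
Let $\Lambda\subset\GL_2(F_p)$ be the monoid of scalar multiples of integral matrices $\mat{a}{b}{c}{d}$ with $d\in\cO_p^\times$ and $\varpi_v\mid c_v$ for all $v$. It acts on the module $A_B$ of locally analytic functions $\cO_p\to B$ by
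\begin{equation}\label{eq:action}
(f|\gamma)(z)=\kappa\big((cz+d)^2/\det\gamma\big)\,f(\gamma z).
\end{equation}
It acts on the distributions $D_B=D(\cO_p,L)\widehat{\otimes}_LB$ by $(\gamma\mu)(f)=\mu(f|\gamma)$. Scalars act trivially.

The associated sheaf on $Y_K$ has as sections the locally constant $D_B$-valued functions on $\GL_2(F)\backslash\GL_2(\A_F)/F_\infty^\times\mathrm{SO}_2(F_\infty)$ with $\varphi(gk)=k_p^{-1}\varphi(g)$ for $k\in K$, the finite adelic variable being regarded as discrete. The rule $(\gamma\varphi)(g)=\gamma\cdot\varphi(g\gamma)$ makes $\Lambda$ act on
\[\widetilde{\rH}(B)=\varinjlim_{K_p}\rH^d_c(Y_{K^pK_p},D_B).\]
On classes of level $K$ one has
\[U_v=\sum_{c\bmod\varpi_v}\gamma_c,\qquad\gamma_c=\mat{\varpi_v}{c}{0}{1}\in\GL_2(F_v),\]
for any representatives $c$. This is the usual integrally normalized operator divided by $\kappa(\varpi_v)$.

The centre and $\bt(\{\pm1\}^\Sigma)$ act on $\rH^n_c(Y_K,D_B)$ through a finite group, and we denote the invariants by $\rH^n(B)$. When $B=L$ and $x=0$, restricting distributions to $\cP$ gives a $\Lambda$-equivariant map $\vartheta:D_L\to\cP^\vee$.

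Let $\T$ be the $L$-algebra generated by the $T_\gq,S_\gq$ for $\gq\nmid p\gn\gu$, by $U_\gu$, and by the $U_v$. There are two maximal ideals $\gm\subset\T$ attached to $\tpi$, one for each Hecke parameter at $\gu$. Accordingly $\bb=\sum_\gm\bb_\gm$ is a sum of two eigenclasses.

\begin{definition}
The refinement $\tpi$ is \emph{non-critical} if the map $\vartheta:\rH^\bullet_c(Y_K,D_L)\to\rH^\bullet_c(Y_K,\cP^\vee)$ is an isomorphism on the generalized $\gm$-eigenspaces.
\end{definition}

We assume this from now on. By multiplicity one, the generalized $\gm$-eigenspace of $\rH^\bullet(L)$ is then a line in degree $d$, spanned by a lift of $\bb_\gm$. Let $\Phi_{\tpi}$ be the sum of the two lifts.

\subsection{The family}\label{ss:family}
Let $R=L\langle x_v/p^N:v\in S_p\rangle$, where $N\geqslant1$ may be increased at will. Let $Z$ be the set of points of this polydisc whose coordinates are sufficiently large positive integers divisible by $(p-1)p^N$. It is Zariski dense. At $x\in Z$, the restriction of $\kappa$ to $\cO_p^\times$ is the algebraic character with exponents $j_\sigma+x_v$ ($\sigma\in\Sigma_v$). So there is again a map $\vartheta$, with values in the classical cohomology of weight $k+2x$.

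Fix $h$ at least equal to the valuation of $\prod_v\alpha_v^{e_v}$. We use two standard facts about slopes for $\prod_vU_v^{e_v}$ (see \cite{Urb,Han}, and \cite{Bar,BH} for compact supports).
\begin{itemize}
\item For $N$ large, the cohomology over $R$ and over its quotients has slope $\leqslant h$ decompositions. The slope $\leqslant h$ parts are finitely generated, and their formation commutes with increasing $N$.
\item If all the weights are large in terms of $h$, then $\vartheta$ is injective on the slope $\leqslant h$ part.
\end{itemize}

\begin{proposition}\label{p:family}
For each $\gm$ and for $N$ large, there is a $\T$-eigenclass $\Phi\in\rH^d(R)$ such that $\Phi|_{x=0}$ is the lift of $\bb_\gm$ and $\vartheta(\Phi|_x)\neq0$ for all $x\in Z$.
\end{proposition}

\begin{proof}
We follow an argument of Hida, as does \cite[\S2.5]{BDJ}. Number the variables $x_1,\dots,x_r$. Let $H_i^n$ be the localization of $\rH^n(R/(x_{i+1},\dots,x_r))^{\leqslant h}$ at the maximal ideal $(\gm,x)$ of $\T\otimes R$. There are long exact sequences
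\[\cdots\to H_i^n\xrightarrow{x_i}H_i^n\to H_{i-1}^n\to H_i^{n+1}\to\cdots.\]
By Nakayama's lemma and induction on $i$, we get $H_i^n=0$ for $n\ne d$. Hence $x_r,\dots,x_1$ is a regular sequence on $H_r^d$, and the quotient is the line $H_0^d$.

The rigid local ring at the origin is henselian. So, for $N$ large, some $\theta\in\T\otimes R$ acts on $\rH^\bullet(R)^{\leqslant h}$ as an idempotent whose image has localization $H_r^\bullet$ at $x=0$. Over $R_{(x)}$ this localization is cyclic and of depth $r$, hence free of rank one. After increasing $N$, the image of $\theta$ is a free module $R\Phi$ placed in degree $d$, and we scale $\Phi$ to have the required value at $0$.

Now invert $\theta$ in the analogous exact sequences centred at a point $x\in Z$. They show that $\Phi|_x\ne0$. This class has slope $\leqslant h$, so $\vartheta(\Phi|_x)\ne0$.
\end{proof}

We write $a_v$ for the $U_v$-eigenvalue of $\Phi$. Since $a_v(0)=\alpha_v$, we may assume that $a_v\in R^\times$.

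\section{Automorphic symbols}

We integrate cohomology classes over translates of the diagonal torus. These are the automorphic cycles of \cite{Dim}, except that the translating element is arbitrary.

\subsection{Evaluations}
Let $s\in B$ be power-bounded and put $\chi=\exp(s\log_p\cyc)$. This idele class character is trivial on $F_\infty^\times$, unramified outside $p$, and equal to $\exp(s\ell_v)$ on $F_v^\times$.

Call a pair $(g,f)\in\GL_2(F_p)\times A_B$ \emph{admissible} if
\begin{equation}\label{eq:adm}
f\,|\,g^{-1}\bt(u)g=\chi(u)f\quad\text{for all $u\in F_p^\times$ close to $1$.}
\end{equation}
Admissibility is preserved when $f$ is multiplied by a locally constant function, and when $(g,f)$ is replaced by $(\bt(y)g\gamma,f|\gamma)$ with $y\in F_p^\times$ and $\gamma\in\Lambda$.

Let $\Psi\in\widetilde{\rH}(B)$ have level $K^pK_p$. Choose an open subgroup $U\subset\cO_p^\times$ such that $g^{-1}\bt(U)g\subset K_p$ and \eqref{eq:adm} holds on $U$. The $d$-manifold
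\[X_U=F^\times\backslash\A_F^\times/U\textstyle\prod_{\gq\nmid p}\cO_\gq^\times\]
is oriented by $\bigwedge_\sigma dy_\sigma/y_\sigma$, and $y\mapsto\bt(y)g$ maps it properly to $Y_{K^pK_p}$. If $\varphi$ is a local section of the coefficient sheaf, then by \eqref{eq:adm} the function
\begin{equation}\label{eq:integrand}
y\longmapsto\chi(y)\,\varphi(\bt(y)g)(f)
\end{equation}
is $U$-invariant. It is therefore a local section of the constant sheaf $B$ on $X_U$. In this way $\Psi$ gives a class in $\rH^d_c(X_U,B)$.

\begin{definition}
The \emph{symbol} $[g,f]_\Psi\in B$ is the integral of this class over $X_U$, divided by $[\cO_p^\times:U]$.
\end{definition}

The symbol does not depend on $U$ or $K_p$, because $X_{U'}\to X_U$ is a covering of degree $[U:U']$. It is linear in $f$ and $\Psi$, and it commutes with base change in $B$. For $\gamma\in\Lambda$ and $y\in F_p^\times$ one has
\begin{equation}\label{eq:rules}
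[g,f]_{\gamma\Psi}=[g\gamma,f|\gamma]_\Psi,\qquad[\bt(y)g,f]_\Psi=\chi(y)^{-1}[g,f]_\Psi.
\end{equation}
In the first formula the two sides have the same integrand \eqref{eq:integrand}. The second holds because translations preserve the orientation of $X_U$.

When $x=s=0$, the same definition applies to classes with coefficients in $\cP^\vee$ and to $f\in\cP$. For such classes \eqref{eq:rules} holds for all $\gamma\in\GL_2(F_p)$. Moreover $[g,f]_\Psi=[g,f]_{\vartheta\Psi}$ for $f\in\cP$.

\subsection{Relations}\label{ss:relations}
Let $\Phi\in\rH^d(B)$ satisfy $U_v\Phi=a_v\Phi$ with $a_v\in B^\times$ for all $v\in S_p$. We omit it from the notation. Since $\Phi$ is fixed by $I$ and by the centre, \eqref{eq:rules} gives
\begin{equation}\label{eq:iw}
[g\gamma,f|\gamma]=[g,f]\quad\text{for }\gamma\in F_p^\times I.
\end{equation}
It also gives $a_v[g,f]=\sum_c[g\gamma_c,f|\gamma_c]$. In particular,
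\begin{equation}\label{eq:disc}
a_v[g,f]=[g\gamma_c,f|\gamma_c]\quad\text{if $f$ is supported on $z_v\in c+\varpi_v\cO_v$.}
\end{equation}

Although $w_v\notin\Lambda$, formula \eqref{eq:action} defines $f|w_v$ when $f$ is supported on $z_v\in\cO_v^\times$. The next lemma is our local substitute for the functional equation.

\begin{lemma}\label{l:flip}
If $(g,f)$ is admissible and $f$ is supported on $z_v\in\cO_v^\times$, then $(gw_v,f|w_v)$ is admissible and $[g,f]=[gw_v,f|w_v]$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:action} is compatible with products of matrices wherever it is defined, which gives admissibility. By linearity we may assume that $f$ is supported on $z_v\in c+\varpi_v\cO_v$ for a unit $c$. Then $f|w_v$ is supported on $z_v\in c^{-1}+\varpi_v\cO_v$. We have
\[w_v\gamma_{c^{-1}}=\gamma_c\gamma,\qquad\text{where }\gamma=\mat{-c}{0}{\varpi_v}{c^{-1}}\in I_v.\]
By \eqref{eq:disc} and \eqref{eq:iw},
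\[a_v[gw_v,f|w_v]=[g\gamma_c\gamma,f|\gamma_c\gamma]=[g\gamma_c,f|\gamma_c]=a_v[g,f].\qedhere\]
\end{proof}

\section{$p$-adic $L$-functions}

For $\Phi$ as in \S\ref{ss:relations}, the pair $(1,\kappa\chi\one_{\cO_p^\times})$ is admissible, and we put
\[\LL_\Phi=[1,\kappa\chi\one_{\cO_p^\times}]_\Phi\in B.\]
For $x=0$ and $B=L\langle s\rangle$ this defines the cyclotomic $p$-adic $L$-function
\[L_p(\tpi,1+s)=\LL_{\Phi_{\tpi}}.\]
It is the function of \cite[\S\S3.4, 4.1]{BDJ}, written on the automorphic cycle of level $1$. The components of non-trivial sign occurring there contribute nothing, since $\chi$ is even.

\subsection{Improved $p$-adic $L$-functions}
If $x_v=-s$, the test function is the restriction to $\cO_v^\times$ of a polynomial in $z_v$, so it extends across $0$. If $x_v=s$, the same holds after applying $w_v$, so it extends across $\infty$.

\begin{proposition}\label{p:improved}
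Let $T\subset S_p$ and $\eta\in\{\pm1\}^T$. Suppose that $x_v=-\eta_vs$ in $B$ for all $v\in T$, and put
\[w_\eta=\prod_{\eta_v=-1}w_v,\qquad f_\eta(z)=\prod_{v\in T}(\eta_vz_v)^j\prod_{v\notin T}(\kappa\chi\one_{\cO_v^\times})(z_v).\]
Then $(w_\eta,f_\eta)$ is admissible and $\LL_\Phi=\prod_{v\in T}(1-a_v^{-1})\cdot[w_\eta,f_\eta]_\Phi$.
\end{proposition}

\begin{proof}
We treat the places of $T$ one at a time and write only the components at the current place $v$. Put $P=(\eta_vz)^j$, and let $g=1$ if $\eta_v=1$ and $g=w_v$ if $\eta_v=-1$. The hypothesis says that $\kappa\chi^{\eta_v}=z^j$ on $F_v^\times$.

We first claim that $[1,\kappa\chi\one_{\cO_v^\times}]=[g,P\one_{\cO_v^\times}]$. This is clear if $\eta_v=1$. If $\eta_v=-1$ it is Lemma \ref{l:flip}, since $\kappa(-z^2)\,(\kappa\chi)(z^{-1})=(-z)^j$.

Next, for non-zero $y\in\cO_v$ we have
\[P|\bt(y)=\chi(y)^{\eta_v}P,\qquad g\,\bt(y)\in F_v^\times\,\bt(y^{\eta_v})\,g.\]
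So $(g,P)$ is admissible. By \eqref{eq:disc} with $c=0$, followed by \eqref{eq:iw} and \eqref{eq:rules},
\[a_v[g,P\one_{\varpi_v\cO_v}]=[g\,\bt(\varpi_v),P|\bt(\varpi_v)]=\chi(\varpi_v)^{\eta_v}[\bt(\varpi_v^{\eta_v})g,P]=[g,P].\]
Subtracting, we obtain $[g,P\one_{\cO_v^\times}]=(1-a_v^{-1})[g,P]$.
\end{proof}

\subsection{Central values}
Now let $T=S_p$ and $x=s=0$. Then $f_\eta=z^j|w_\eta$ lies in $\cP$, so the improved symbols are classical.

\begin{proposition}\label{p:values}
\leavevmode
\begin{enumerate}
\item If $\eta_v=1$ for all $v\notin E$, then $[w_\eta,f_\eta]_{\bb_\gm}=\prod_v\eta_v\cdot[1,z^j]_{\bb_\gm}$.
\item One has $[1,z^j]_{\bb}=\Omega_{\tpi}^{-1}L(\pi,\tfrac12)\prod_{v\in S_p\setminus\St_p}(1-\alpha_v^{-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Atkin--Lehner element $\bt(\varpi_v^{-1})w_v$ acts by $-1$ on the Iwahori fixed line of the Steinberg representation. Let $\gamma$ be the product of these elements over the places with $\eta_v=-1$, so that $\gamma\bb_\gm=\prod_v\eta_v\cdot\bb_\gm$. The torus fixes $z^j$, and $\chi=1$. Therefore \eqref{eq:rules} gives
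\[[1,z^j]_{\gamma\bb_\gm}=[\gamma,z^j|\gamma]_{\bb_\gm}=[w_\eta,z^j|w_\eta]_{\bb_\gm}.\]

(ii) This is Hecke's integral. The $p$-adic local system is identified with the one defined over a number field by letting $g_p$ act on the fibre at $g$. Along the torus this fixes $z^j$, so the symbol can be computed over $\mathbb{C}$. On $P=z^j$ and $\tau=iy$, the form \eqref{eq:form} becomes $\phi(\bt(y))\,d^\times y$, and its $2^d$ translates have the same integral. Hence
\[\Omega_{\tpi}\,[1,z^j]_{\bb}=2^d\int_{F^\times\backslash\A_F^\times}\phi(\bt(y))\,d^\times y,\]
where the local unit groups have volume $1$.

Insert $|y|^{s'}$, unfold the Fourier expansion, and continue analytically to $s'=0$. The local integral is $\frac12L(\pi_\sigma,\frac12)$ at $\sigma\in\Sigma$, is $L(\pi_\gq,\frac12)$ at $\gq\nmid p$, and is $(1-\alpha_v/q_v)^{-1}$ at $v\in S_p$. The last factor equals $L(\pi_v,\frac12)$ if $v\in\St_p$, and $(1-\alpha_v^{-1})L(\pi_v,\frac12)$ otherwise.
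\end{proof}

\part{Trivial zeros at the central point}

\section{Galois representations and $\sL$-invariants}\label{s:galois}

In this section we relate the eigenvalues $a_v$ to the Fontaine--Mazur invariants, and we compare the latter with the Greenberg--Benois invariant.

\subsection{Fontaine--Mazur $\sL$-invariants}
Fix $v\in E$. The module $\Dst(V_\pi(1)|_{G_{F_v}})$ has a basis $\be_1,\be_2$ with $\varphi\be_2=\be_2$ and $\be_1$ the image of $\be_2$ under monodromy. For $\sigma\in\Sigma_v$, the invariant $\sL_\sigma\in L$ is defined by requiring that $\be_2+\sL_\sigma\be_1$ span the $\sigma$-component of $\Fil^0\DdR$. It exists unless that line is $L\be_1$, a possibility which we exclude below. The conventions are those of \cite{Zha}: a Tate curve of period $q$ has $\sL_\sigma=\log_p\sigma(q)/\mathrm{val}_p(q)$, where $\mathrm{val}_p(p)=1$. Put
\[\sL_v=e_v^{-1}\sum_{\sigma\in\Sigma_v}\sL_\sigma,\qquad\sL(\tpi)=\prod_{v\in E}\sL_v.\]

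We use $(\varphi,\Gamma)$-modules over the Robba ring $\cR$ of $F_v$ as in \cite{KPX}, together with the following results.
\begin{enumerate}
\item[(G1)] \cite{Sai,Ski} Let $\pi'$ be cuspidal of weight $2j'+2$, with trivial central character, and Iwahori spherical at $v$. Its Galois representation $V_{\pi'}$ is absolutely irreducible with determinant $\cyc^{-1}$. At $v$ it is semistable with Sen weights $j'_\sigma$ and $-j'_\sigma-1$, and the eigenvalues of $\varphi^{f_v}$ on $\Dcris$ are those of $U_v$ on $(\pi'_v)^{I_v}$.
\item[(G2)] \cite[\S4.4]{KPX} The cohomology of a $(\varphi,\Gamma)$-module over an affinoid algebra is computed by a perfect complex in degrees $[0,2]$, compatibly with base change.
\item[(G3)] (\cite{Col,Zha}, in the form given in \cite[Thm.~0.1]{Din}.) Suppose that all the $\sL_\sigma$ exist. If $V$ is a deformation of $V_\pi|_{G_{F_v}}$ to the dual numbers $L[\epsilon]$, with a triangulation $0\to\cR(\delta_1)\to\Drig(V)\to\cR(\delta_2)\to0$, then $\psi=\delta_1\delta_2^{-1}$ satisfies
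\[d\log\psi(p)+\sum_{\sigma\in\Sigma_v}\sL_\sigma\,d\,\mathrm{wt}_\sigma(\psi)=0.\]
\end{enumerate}

\begin{proposition}\label{p:eigenvalue}
The invariants $\sL_\sigma$ exist. For the family of Proposition \ref{p:family} one has $a_v=1-x_vc_v$, with $c_v\in R$ and $c_v(0)=\sL_v$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Galois representation.}
For $x\in Z$, the eigenclass $\vartheta(\Phi|_x)$ is cuspidal or Eisenstein \cite{Har}. In both cases its $T_\gq$-eigenvalues are the Frobenius traces of a two-dimensional representation of determinant $\cyc^{-1}$, which is reducible in the second case. The $T_\gq$ preserve integral cohomology, so their eigenvalues in $R$ are power-bounded. After increasing $N$, they therefore come from a continuous pseudo-character \cite[Prop.~7.1.1]{Che}. Since $V_\pi$ is absolutely irreducible, for $N$ large this is the trace of a representation $\rho:G_F\to\GL_2(R)$ with absolutely irreducible specializations, by the theorem of Nyssen and Rouquier and \cite[Lem.~4.3.7]{BC}. Thus every point of $Z$ is cuspidal.

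\emph{Step 2: an invariant vector.}
Let $\delta=\kappa\cdot\unr(a_v)$ on $F_v^\times$, and let $M=\Drig(\rho|_{G_{F_v}})(\delta^{-1})$. At $x\in Z$ we have $\delta_x=z^{j+x_v}\unr(a)$, where $a=q_v^{-x_v}a_v(x)$ is the classical $U_v$-eigenvalue. By (G1), $\Drig(\rho_x)$ has a saturated submodule $\cR(z^n\unr(a))$, in which each $n_\sigma$ is one of the two Sen weights. As $n_\sigma\leqslant j_\sigma+x_v$, this submodule contains $\cR(\delta_x)$. Hence $\rH^0(M_x)\neq0$. On the other hand $\dim\rH^0(M_0)\leqslant1$, because $\Dcris(M_0)$ has rank one.

Near the origin, choose the complex in (G2) so that its differentials vanish at $x=0$. Its term in degree $0$ then has rank at most one, and its first differential has a non-zero kernel on a Zariski dense set. So that rank is one and that differential is zero. We obtain $\xi\in\rH^0(M)$ with $\xi_0\ne0$.

\emph{Step 3: saturation.}
We show, by an argument going back to Bergdall \cite{Ber}, that $\xi_0\notin\Fil^1\DdR(M_0)_\sigma$ for each $\sigma\in\Sigma_v$. Put $m=k_\sigma-1$. By density of $Z$, the Sen polynomial of $M$ at $\sigma$ is $X(X+m+2x_v)$. In particular the filtration on $\DdR(M_0)_\sigma$ jumps at $0$ and $m$.

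Specialize $M$ to $L[\epsilon]$ by sending $x_v$ to $\epsilon$ and the other variables to $0$. Let $W$ be the $\sigma$-component of the associated $\mathrm{B}_{\mathrm{dR}}^+$-representation, let $W_0=W/\epsilon W$, and let $t$ be Fontaine's period. Suppose that $\xi_0\in\Fil^1$. Then $\xi_0$ lies in $t^mW_0$ but not in $t^{m+1}W_0$. So the image of $\xi$ in $W/t^mW$ is $\epsilon$ times an invariant element of $W_0/t^mW_0$. That element lifts to an invariant of $W_0$, since $M_0$ is de Rham. Subtracting $\epsilon$ times the lift from $\xi$ gives an invariant $\xi'\in t^mW$ which reduces to $\xi_0$.

The Sen operator on $t^mW/t^{m+1}W$ kills the image of $\xi'$ and has determinant $-2m\epsilon$. So this image is killed by $\epsilon$. That is absurd, since the module is free over $L[\epsilon]$ and the image is non-zero modulo $\epsilon$.

As $\xi_0$ spans $\Dcris(M_0)$, we have shown that all the $\sL_\sigma$ exist and that $\cR\xi_0$ is saturated. Over any local Artinian quotient of $R$ at the origin, $\xi$ therefore generates a direct summand of $M$. This gives a triangulation of $\rho$ with $\delta_1=\delta$ and $\delta_2=\cyc^{-1}\delta^{-1}$.

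\emph{Step 4: the eigenvalue.}
For $\psi=\cyc\delta^2$, the value $\psi(p)$ is a constant times $a_v^{2e_v}$, and $\mathrm{wt}_\sigma(\psi)=k_\sigma-1+2x_v$. So (G3) gives $\frac{\partial a_v}{\partial x_v}(0)=-\sL_v$.

It remains to prove that $a_v=1$ on the hyperplane $x_v=0$. Otherwise there is a line through the origin in that hyperplane, with parameter $u$, on which $a_v=1+cu^n+\cdots$ with $c\neq0$ and $n\geqslant1$. Over $A=L[u]/u^{n+1}$, the character $\delta$ takes values in the subring $A'=L\oplus Lu^n\simeq L[\epsilon]$. The projection $A\to A'$ killing $u,\dots,u^{n-1}$ is $A'$-linear. It therefore sends the class of our triangulation in $\rH^1(\cR_A(\psi))$ to a class in $\rH^1(\cR_{A'}(\psi))$ with the same reduction over $L$.

The new class defines a $(\varphi,\Gamma)$-module over $A'$ with parameters $\delta_1,\delta_2$. It is an extension of $\Drig(V_\pi)$ by itself, so it is \'etale and comes from a deformation of $V_\pi|_{G_{F_v}}$. For this deformation the weights are constant and $\psi(p)$ is not, contradicting (G3).
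\end{proof}

\subsection{Greenberg--Benois $\sL$-invariants}\label{ss:GB}
Let $V=\Ind_F^{\Q}V_\pi(1)$ and $D=\bigoplus_{v\in S_p}\Ind D_v$, where $D_v$ is the rank one submodule on which $\varphi^{f_v}=\alpha_v/q_v$. The definition of $\sL_{\mathrm{GB}}(V,D)$ in \cite[\S2]{Ben} uses submodules $D_{-1}\subset D\subset D_1$ of the filtered module of $V$; see \cite[\S3]{Ros} for arbitrary $F$. In our case $D/D_{-1}$ is the largest quotient of $D$ on which $\varphi=p^{-1}$ and inertia acts trivially. Likewise $D_1/D$ is the largest submodule of the quotient by $D$ on which $\varphi=1$ and inertia acts trivially.

We use the following property of this invariant \cite[\S2]{Ben}. If $D_1/D_{-1}$ is a direct sum of rank two modules with non-zero monodromy, then $\sL_{\mathrm{GB}}(V,D)$, when defined, is purely local and equals the product of their Fontaine--Mazur invariants.

\begin{lemma}\label{l:GB}
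When it is defined, $\sL_{\mathrm{GB}}(V,D)=\sL(\tpi)\prod_{v\in E}f_v^{-1}$.
\end{lemma}

\begin{proof}
A place $v\notin E$ does not contribute to $D_1/D_{-1}$, since $\alpha_v\ne1,q_v$. A place $v\in E$ contributes a rank two module with de Rham space
\[\big(L\be_2\oplus(L\otimes F_v)\be_1\big)\big/\ker(\mathrm{Tr}_{F_v/\Q_p})\,\be_1.\]
Monodromy sends $\be_2$ to $\be_1$, and $\Fil^0$ is spanned by
\[\be_2+[F_v:\Q_p]^{-1}\textstyle\sum_{\sigma}\sL_\sigma\,\be_1=\be_2+f_v^{-1}\sL_v\,\be_1.\qedhere\]
\end{proof}

\section{The Trivial Zero Conjecture}

We can now combine Propositions \ref{p:improved}, \ref{p:values} and \ref{p:eigenvalue}.

\begin{theorem}\label{t:main}
If $\tpi$ is non-critical, then $L_p(\tpi,s)$ vanishes to order at least $e$ at $s=1$ and \eqref{eq:main} holds. If $\sL_{\mathrm{GB}}(V,D)$ is defined, the Trivial Zero Conjecture holds for the pair $(V,D)$ of \S\ref{ss:GB}.
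\end{theorem}

\subsection{The leading form}
Fix $\gm$, let $\Phi$ be the family of Proposition \ref{p:family}, and take $B=R\langle s/p^N\rangle\subset L[[x,s]]$.

\begin{proposition}\label{p:leading}
Modulo terms of total degree greater than $e$, one has $\LL_\Phi(x,s)\equiv C_\gm s^e$, where
\[C_\gm=\sL(\tpi)\cdot[1,z^j]_{\bb_\gm}\prod_{v\in S_p\setminus E}(1-\alpha_v^{-1}).\]
\end{proposition}

\begin{proof}
Use the coordinates $s$ and $y_v=x_v+s$. Suppose that the monomial $s^i\prod_vy_v^{n_v}$ occurs in $\LL_\Phi$, and let $T=\{v\in E:n_v=0\}$. The monomial survives when we set $y_v=0$ for all $v\in T$. By Proposition \ref{p:improved} with positive signs and by Proposition \ref{p:eigenvalue}, the resulting series is divisible by $s^{|T|}$. Hence $i\geqslant|T|$, and the monomial has degree at least $|T|+|E\setminus T|=e$. Equality forces it to be $s^{|T|}\prod_{v\in E\setminus T}y_v$.

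So $\LL_\Phi$ has no term of degree less than $e$. Its homogeneous part $Q(x,s)$ of degree $e$ involves only $s$ and the $x_v$ with $v\in E$, and it has degree at most one in each $x_v$.

Now let $\eta\in\{\pm1\}^{S_p}$ with $\eta_v=1$ outside $E$, and restrict to the line $x=-\eta s$. For $v\in E$, Proposition \ref{p:eigenvalue} gives $1-a_v^{-1}=\eta_v\sL_vs+O(s^2)$. By Propositions \ref{p:improved} and \ref{p:values}(i),
\[Q(-\eta,1)=\prod_{v\in E}(\eta_v\sL_v)\prod_{v\notin E}(1-\alpha_v^{-1})\cdot\prod_{v\in E}\eta_v\cdot[1,z^j]_{\bb_\gm}=C_\gm.\]
The polynomial $Q(x,1)-C_\gm$ has degree at most one in each variable and vanishes on $\{\pm1\}^E$. It is therefore zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Set $x=0$ in Proposition \ref{p:leading} and sum over the two ideals $\gm$. This gives
\[L_p(\tpi,1+s)=\sL(\tpi)\cdot[1,z^j]_{\bb}\prod_{v\in S_p\setminus E}(1-\alpha_v^{-1})\cdot s^e+O(s^{e+1}).\]
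Since $\alpha_v=-1$ on $\St_p\setminus E$, Proposition \ref{p:values}(ii) turns this into \eqref{eq:main}.

For the induced representation, the interpolation factor at $v\in E$ is $\det(1-p^{-1}\varphi^{-1}\mid D_v)=\prod_{\zeta^{f_v}=1}(1-\zeta)$. Exactly one of these linear factors vanishes, and the product of the others is $f_v$. Thus
\[\mathcal{E}^+=\prod_{v\in E}f_v\cdot2^{|\St_p\setminus E|}\prod_{v\in S_p\setminus\St_p}(1-\alpha_v^{-1})^2.\]
By Lemma \ref{l:GB}, the right hand side of \eqref{eq:main} equals $\sL_{\mathrm{GB}}(V,D)\,\mathcal{E}^+L(\pi,\tfrac12)/\Omega_{\tpi}$, as the conjecture predicts. \qed

\end{document}
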